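\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Shifted convolution sums via Bessel's inequality]
{Shifted convolution sums of $GL_3$ cusp forms with $\theta$-series
via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a Hecke-Maass cusp form for $SL_3(\mathbb{Z})$, let $r_3(n)$ count
the representations of $n$ as a sum of three squares, and let $\phi$ be a smooth
weight with support in $[1/2,1]$. We give a short proof of the estimate
$$
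\sum_{n\geq 1}A_f(1,n+h)r_3(n)\phi\left(\frac{n}{X}\right)
\ll_{f,\phi} X^{\frac{3}{2}-\frac{1}{4}},\qquad 0\leq h\leq X,
$$
which contains Sun's bound $X^{\frac32-\frac18+\varepsilon}$. Beyond its
automorphy and the definition of its Fourier coefficients, we use only that $f$
is bounded. No Voronoi formula, Farey dissection or character sum is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shifted convolution sums with a $GL_3$ factor are usually treated by a version of
the circle method, followed by Voronoi summation. After Pitt's work \cite{Pitt}
on the triple divisor function, Munshi \cite{Munshi} obtained in this way a power
saving for the convolution of the Fourier coefficients $A_f(1,n)$ of a
Hecke-Maass cusp form $f$ for $SL_3(\mathbb{Z})$ with those of a $GL_2$ cusp form.
Xi \cite{Xi} developed his method further, and Blomer and Li \cite{BL} replaced
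the $GL_2$ coefficients by the divisor function.

For the theta series $\theta(z)=\sum_{n\in\mathbb{Z}}e(n^2z)$, write
$$
\theta^{\ell}(z)=\sum_{n\geq 0}r_{\ell}(n)e(nz),
$$
so that $r_\ell(n)$ counts the representations of $n$ as a sum of $\ell$ squares.
Luo \cite{Luo} and L\"u, Wu and Zhai \cite{LWZ} estimated the convolution of
$r_\ell(n)$ with the coefficients of a holomorphic cusp form. We are concerned
with the $GL_3$ sum
$$
\mathscr{S}_h(X)=\sum_{n\geq 1}A_f(1,n+h)r_3(n)\phi\left(\frac{n}{X}\right),
$$
for which Sun \cite[Theorem 1.1]{Sun} obtained
\begin{equation}\label{eq:sun}
\mathscr{S}_h(X)\ll_{f,\phi,\varepsilon}X^{\frac32-\frac18+\varepsilon},
\qquad 1\leq h\leq X.
\end{equation}
That proof combines Kloosterman's refinement of the circle method, the $GL_3$
Voronoi formula, an asymptotic expansion of its kernel, and the bounds of Weil and
of Adolphson and Sperber for complete exponential sums. Later Jiang and L\"u
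\cite{JL} treated quadratic forms in at least four variables, and Hu and L\"u
\cite{HL1} studied the $GL_m$ analogue of $\mathscr{S}_h(X)$ by a refined circle
method. Recently, Hu and L\"u \cite{HL2} saved $X^{\frac1{22}-\varepsilon}$ for
positive definite binary forms, and announced a power saving of $\frac16$ for
ternary forms.

Our purpose is to give a simple proof of \eqref{eq:sun}. It yields the following
stronger statement.

\begin{theorem}\label{thm}
Let $f$ be a Hecke-Maass cusp form for $SL_3(\mathbb{Z})$ with normalized Fourier
coefficients $A_f(1,n)$, and let $\phi$ be smooth with support in $[1/2,1]$.
For all $X\geq 1$ and all integers $0\leq h\leq X$,
$$
\sum_{n\geq 1}A_f(1,n+h)r_3(n)\phi\left(\frac{n}{X}\right)
\ll X^{\frac32-\frac14}.
$$
The implied constant depends only on $f$ and on
$\max_{0\leq j\leq 3}\|\phi^{(j)}\|_\infty$.
\end{theorem}

\begin{remark}
By \cite[Remark 1]{Sun}, the argument of \cite{LWZ} would give
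$X^{\frac54+\varepsilon}$ under the conjecture that
$$
G(\alpha)=\sum_{n\geq1}A_f(1,n+h)e(-n\alpha)\phi\left(\frac nX\right)
$$
is $O(X^{\frac12+\varepsilon})$ uniformly in $\alpha$. Proposition \ref{prop:G}
below is an averaged substitute for this conjecture. The error term
$X^{\frac54+\varepsilon}$ is also stated in \cite[Remark 3]{Sun} for the triple
divisor function. We have not been able to compare exponents with \cite{HL1}, and
we claim no priority for the value $\frac54$.
\end{remark}

\begin{remark}
One can also deduce \eqref{eq:sun} from Miller's bound
$G(\alpha)\ll X^{\frac34+\varepsilon}$ \cite{Miller}. Together with the
Rankin-Selberg estimate it gives $\|G\|_4\ll X^{\frac58+\varepsilon}$ on $[0,1]$.
The sum $F(\alpha)=\sum_{|m|\leq\sqrt X}e(m^2\alpha)$ satisfies
$\|F\|_4\ll X^{\frac14+\varepsilon}$, and
$|\mathscr{S}_h(X)|\leq\|F\|_4^3\|G\|_4$ by H\"older's inequality. However, this
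leaves the Voronoi formula, the analysis of its kernel and Weil's bound inside
Miller's theorem. Our proof uses neither that theorem nor the Rankin-Selberg
estimate.
\end{remark}

\begin{remark}
All that we use about $r_3(n)$ is that the fourth power of its generating series
is a holomorphic modular form of weight $6$ for a subgroup of finite index in
$SL_2(\mathbb{Z})$. The theta series of any positive definite integral ternary
quadratic form $\mathcal{Q}$ has this property (see \cite[Chapter 10]{Iw1}).
Hence the same proof gives Theorem \ref{thm} for the representation numbers of
$\mathcal{Q}$, with a constant depending also on $\mathcal{Q}$. This replaces the
saving $\frac16$ announced in \cite{HL2} by $\frac14$.
\end{remark}

The proof runs as follows. Integrating $f$ against a character of a
two-dimensional unipotent torus gives a function $\mathscr{G}_t(z)$ on the upper
half-plane whose Fourier coefficients carry the numbers $A_f(1,n)$. This function
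is not modular. However, its values $\mathscr{G}_t(\gamma z)$ along an
$SL_2(\mathbb{Z})$-orbit are Fourier coefficients of one bounded function on the
torus, so the sum of their squared moduli is $O(1)$. Modulo translations, an orbit
has $O(X)$ points with imaginary part $\gg1/X$. By Cauchy's inequality, the sum of
$|\mathscr{G}_t|$ over these points is $O(X^{\frac12})$. The theta series
contributes a further factor $X^{\frac34}$, because $y^{\frac34}|\theta(z)|^3$ is
integrable at the cusps.

The ingredients are classical. To bound Fourier coefficients by the boundedness of
a cusp form and Parseval's identity is the familiar argument of Hardy and Hecke on
$GL_2$ (see \cite[Chapter 5]{Iw1}). The integral $\mathscr{G}_t$ comes from
Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}, and Miller
\cite[Section 7]{Miller} related the pointwise size of such integrals to that of
additively twisted sums. Lemma \ref{lem:bessel} is a part of the Parseval identity
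behind Rankin-Selberg unfolding; we use it at each point $z$, which allows us to
insert a weight before integrating. The bound \eqref{eq:theta} is a form of the
estimate of Hardy and Littlewood \cite{HaLi}. For a treatment of
$GL_2\times GL_2$ shifted convolution sums through period integrals, see Blomer
and Harcos \cite{BH}.

\medskip
\noindent
{\bf Notation.}
We write $e(z)=e^{2\pi iz}$. Points of the upper half-plane $\mathbb{H}$ are
written $z=x+iy$, and $\dd\mu(z)=y^{-2}\dd x\,\dd y$. We put
$\Gamma=SL_2(\mathbb{Z})$ and denote by $U$ its subgroup of upper triangular
unipotent matrices. The bottom row of $\gamma\in\Gamma$ is always called $(c,d)$.
Thus $\im\gamma z=y|cz+d|^{-2}$, and $\gamma\mapsto(c,d)$ identifies
$U\backslash\Gamma$ with the set of coprime pairs of integers. Finally,
$$
\mathcal{P}=\{z\in\mathbb{H}:|x|\leq 1/2\},\qquad
\mathcal{D}=\{z\in\mathcal{P}:|z|\geq1\},\qquad
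H(z)=\max_{\gamma\in\Gamma}\im\gamma z.
$$
The height $H$ is $\Gamma$-invariant, and $H(z)=y$ on the fundamental domain
$\mathcal{D}$.

\section{Preliminaries on $GL_3$ cusp forms}

We regard $f$ as a smooth function on $GL_3(\mathbb{R})$, invariant under
$SL_3(\mathbb{Z})$ on the left and under $O_3(\mathbb{R})\mathbb{R}^\times$ on the
right. Being a cusp form, it is bounded (see \cite[Section 1.8]{BJ}). Its Fourier
coefficients $A_f(1,m)$, $m\geq1$, are defined by the identity
\begin{multline}\label{eq:def}
\int_{\mathbb{R}^3/\mathbb{Z}^3}f\left(
\begin{pmatrix}1&x&v_1\\0&1&v_2\\0&0&1\end{pmatrix}
\begin{pmatrix}y_1y_2&&\\&y_1&\\&&1\end{pmatrix}\right)
e(-mx-v_2)\,\dd v_1\,\dd v_2\,\dd x\\
=\frac{A_f(1,m)}{m}\,W(y_1,my_2),\qquad y_1,y_2>0,
\end{multline}
where the integrations are performed in the order indicated (see
\cite[Sections 5.3 and 6.2]{G}). Here $W(y_1,y_2)$ is the value of the
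Jacquet-Whittaker function of $f$ at $\mathrm{diag}(y_1y_2,y_1,1)$. We need to
know only that $W$ is continuous and not identically zero.

For $z\in\mathbb{H}$ and $t>0$, define
\begin{equation}\label{eq:G}
g_z=\frac{1}{\sqrt y}\begin{pmatrix}y&x\\0&1\end{pmatrix},\qquad
\mathscr{G}_t(z)=\int_{\mathbb{R}^2/\mathbb{Z}^2}
f\begin{pmatrix}tg_z&v\\0&1\end{pmatrix}e(-v_2)\,\dd v,
\end{equation}
where $v$ is the column vector with entries $v_1,v_2$. The integrand is
$\mathbb{Z}^2$-periodic by the left invariance of $f$. The coefficients of $f$ can
be recovered from $\mathscr{G}_t$ as follows.

\begin{lemma}\label{lem:coef}
There are a constant $C\geq1$ and a smooth function $\omega$ on $\mathbb{R}^2$
supported in $[C^{-1},C]^2$, both depending only on $f$, such that for every
$m\geq1$,
\begin{equation}\label{eq:coef}
A_f(1,m)=\int_0^\infty\int_{\mathcal{P}}\mathscr{G}_t(z)\,
\omega\left(\frac{t}{\sqrt y},my\right)e(-mx)\,\dd\mu(z)\,\frac{\dd t}{t}.
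\end{equation}
\end{lemma}

\begin{proof}
Taking a suitable multiple of a bump function near a point where $W\neq0$, we find
$\omega\in C_c^\infty((0,\infty)^2)$ with
\begin{equation}\label{eq:omega}
\int_0^\infty\int_0^\infty W(y_1,y_2)\,\omega(y_1,y_2)\,
\frac{\dd y_1\,\dd y_2}{y_1y_2^2}=1.
\end{equation}
The argument of $f$ in \eqref{eq:G} is the matrix product in \eqref{eq:def} with
$y_1=t/\sqrt y$ and $y_2=y$. So, after the integration over $x$, the right side of
\eqref{eq:coef} becomes
$$
\frac{A_f(1,m)}{m}\int_0^\infty\int_0^\infty
W\left(\frac{t}{\sqrt y},my\right)\omega\left(\frac{t}{\sqrt y},my\right)
\frac{\dd t\,\dd y}{ty^2}.
$$
In the variables $t/\sqrt y$ and $my$, the double integral is $m$ times the one in
\eqref{eq:omega}.
\end{proof}

\section{Proof of Theorem 1.1}

For $V\in C_c^\infty(\mathbb{R})$ and $z\in\mathbb{H}$, put
$$
\mathscr{F}(z,V)=\sum_{n\geq0}r_3(n)V(ny)e(-nx).
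$$
Inserting \eqref{eq:coef} with $m=n+h$ into the finite sum $\mathscr{S}_h(X)$
gives
\begin{equation}\label{eq:S}
\mathscr{S}_h(X)=\int_0^\infty\int_{\mathcal{P}}
\mathscr{G}_t(z)\,\mathscr{F}(z,V_{t,y})\,e(-hx)\,\dd\mu(z)\,\frac{\dd t}{t},
\end{equation}
where
$$
V_{t,y}(u)=\phi\left(\frac{u}{Xy}\right)
\omega\left(\frac{t}{\sqrt y},u+hy\right).
$$
We need one estimate for each of $\mathscr{G}_t$ and $\mathscr{F}$. Their proofs
occupy Sections 4 and 5.

\begin{proposition}\label{prop:G}
For $t>0$ and $Y\geq1$ we have, with an absolute implied constant,
$$
\int_{\mathcal{P}\cap\{y\geq1/Y\}}|\mathscr{G}_t(z)|\,H(z)^{\frac34}\,\dd\mu(z)
\ll\|f\|_\infty Y^{\frac12}.
$$
\end{proposition}

\begin{proposition}\label{prop:F}
Let $V$ be smooth and supported in $[0,C]$, with $|V^{(j)}|\leq B$ for
$0\leq j\leq3$. Then for all $z\in\mathbb{H}$,
$$
\mathscr{F}(z,V)\ll_C B\,y^{-\frac34}H(z)^{\frac34}.
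$$
\end{proposition}

Suppose that $V_{t,y}(u)\neq0$. Then
$$
\frac{Xy}{2}\leq u\leq Xy,\qquad \frac1C\leq u+hy\leq C,\qquad
\frac1C\leq\frac{t}{\sqrt y}\leq C.
$$
As $0\leq h\leq X$, these inequalities force $0<u\leq C$ and
\begin{equation}\label{eq:range}
\frac{1}{2C}\leq Xy\leq2C,\qquad \frac{1}{2C^2}\leq t\sqrt X\leq2C^2.
\end{equation}
We may therefore restrict \eqref{eq:S} to the range \eqref{eq:range}. In this
range $V_{t,y}$ is supported in $[0,C]$, and since $(Xy)^{-1}\leq2C$, its
derivatives of order at most $3$ are
$O_f(\max_{0\leq j\leq3}\|\phi^{(j)}\|_\infty)$, uniformly in $t,y,h$ and $X$.
Proposition \ref{prop:F} now gives
$\mathscr{F}(z,V_{t,y})\ll X^{\frac34}H(z)^{\frac34}$. The range of $t$ has measure
$2\log(2C^2)$ with respect to $\dd t/t$. Hence, by Proposition \ref{prop:G} with
$Y=2CX$,
$$
\mathscr{S}_h(X)\ll X^{\frac34}\sup_{t>0}
\int_{\mathcal{P}\cap\{y\geq1/Y\}}|\mathscr{G}_t(z)|\,H(z)^{\frac34}\,\dd\mu(z)
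\ll X^{\frac34+\frac12}.
$$
This is Theorem \ref{thm}. \qed

\section{Proof of Proposition 3.1}

The whole saving comes from the next lemma.

\begin{lemma}\label{lem:bessel}
The function $\mathscr{G}_t$ is $U$-invariant, and for all $z\in\mathbb{H}$ and
$t>0$,
$$
\sum_{\gamma\in U\backslash\Gamma}|\mathscr{G}_t(\gamma z)|^2\leq\|f\|_\infty^2.
$$
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$. The matrices $\gamma g_z$ and $g_{\gamma z}$ lie in
$SL_2(\mathbb{R})$ and both send $i$ to $\gamma z$. Hence
$\gamma g_z=g_{\gamma z}k$ with $k\in SO_2(\mathbb{R})$, and
$$
\begin{pmatrix}tg_{\gamma z}&\gamma v\\0&1\end{pmatrix}
=\begin{pmatrix}\gamma&0\\0&1\end{pmatrix}
\begin{pmatrix}tg_z&v\\0&1\end{pmatrix}
\begin{pmatrix}k^{-1}&0\\0&1\end{pmatrix}.
$$
The two outer factors do not affect the value of $f$. In the integral defining
$\mathscr{G}_t(\gamma z)$ we replace $v$ by $\gamma v$, which preserves the measure
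on $\mathbb{R}^2/\mathbb{Z}^2$, and obtain
$$
\mathscr{G}_t(\gamma z)=\int_{\mathbb{R}^2/\mathbb{Z}^2}
f\begin{pmatrix}tg_z&v\\0&1\end{pmatrix}e(-cv_1-dv_2)\,\dd v.
$$
This is the $(c,d)$-th Fourier coefficient of a function of $v$ which does not
depend on $\gamma$ and is bounded by $\|f\|_\infty$. In particular it depends only
on the coset $U\gamma$. Distinct cosets have distinct bottom rows, so Bessel's
inequality completes the proof.
\end{proof}

We also need a standard count (compare \cite[Lemma 2.10]{Iw2}).

\begin{lemma}\label{lem:count}
For $z\in\mathbb{H}$ and $Y\geq1$, at most $2\pi Y$ cosets
$\gamma\in U\backslash\Gamma$ satisfy $\im\gamma z\geq1/Y$.
\end{lemma}

\begin{proof}
These cosets correspond to the points $w=cz+d$ with $c,d$ coprime and
$|w|^2\leq yY$. Let $w=cz+d$ and $w'=c'z+d'$ be two different such points, and let
$\alpha\in[0,\pi]$ be the angle between them. Coprimality excludes $\alpha=0$. If
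$\alpha<\pi$, then
$$
yY\alpha\geq|w||w'|\sin\alpha=|cd'-c'd|\,y\geq y.
$$
Thus $\alpha\geq1/Y$ in every case, and there are at most $2\pi Y$ points.
\end{proof}

Up to a null set, the translates $\gamma\mathcal{D}$ with
$\gamma\in U\backslash\Gamma$ cover $U\backslash\mathbb{H}$ exactly twice, because
$\gamma$ and $-\gamma$ act alike. Moreover $\mu$ is $\Gamma$-invariant, and
$H(\gamma z)=y$ for $z\in\mathcal{D}$. So the integral in Proposition
\ref{prop:G} equals
$$
\frac12\int_{\mathcal{D}}y^{\frac34}
\sum_{\substack{\gamma\in U\backslash\Gamma\\ \im\gamma z\geq1/Y}}
|\mathscr{G}_t(\gamma z)|\,\dd\mu(z).
$$
By Cauchy's inequality and Lemmas \ref{lem:bessel} and \ref{lem:count}, the inner
sum is at most $(2\pi Y)^{\frac12}\|f\|_\infty$. Since
$$
\int_{\mathcal{D}}y^{\frac34}\,\dd\mu(z)
\leq\int_{\sqrt3/2}^\infty y^{-\frac54}\,\dd y<\infty,
$$
the proposition is proved. \qed

\section{Estimation of the exponential sum $\mathscr{F}(z,V)$}

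It remains to prove Proposition \ref{prop:F}. We first bound $\theta$ itself.

\begin{lemma}\label{lem:theta}
For $z\in\mathbb{H}$ and $\xi\in\mathbb{R}$ we have, with an absolute implied
constant,
$$
|\theta(z+\xi y)|^3\ll(1+|\xi|)^{\frac32}\,y^{-\frac34}H(z)^{\frac34}.
$$
\end{lemma}

\begin{proof}
Recall that $\theta^4$ is a holomorphic modular form of weight $2$ for
$\Gamma_0(4)$ (see \cite[Section 1.2]{DS}), so that $\theta^{12}$ is one of weight
$6$. As $\gamma$ runs over $\Gamma$, there are therefore only finitely many
functions $w\mapsto(cw+d)^{-6}\theta^{12}(\gamma w)$, and holomorphy at the cusps
shows that each is bounded on $\mathcal{D}$. Writing $z=\gamma w$ with
$w\in\mathcal{D}$, we get
\begin{equation}\label{eq:theta}
y^3|\theta(z)|^{12}=(\im w)^3\,|cw+d|^{-6}|\theta(\gamma w)|^{12}
\ll(\im w)^3=H(z)^3.
\end{equation}
Now let $z'=z+\xi y$, which also has imaginary part $y$. For all integers $c,d$ we
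have $|c|y\leq|cz'+d|$, and so
$$
|cz+d|\leq|cz'+d|+|\xi||c|y\leq(1+|\xi|)|cz'+d|.
$$
Hence $H(z')\leq(1+|\xi|)^2H(z)$. We conclude by applying \eqref{eq:theta} at $z'$
and taking fourth roots.
\end{proof}

Let $V$ be as in Proposition \ref{prop:F}. The trivial bound and three
integrations by parts give
$$
\Phi(\xi):=\int_{\mathbb{R}}V(u)e^{2\pi u}e(\xi u)\,\dd u\ll_C B(1+|\xi|)^{-3}.
$$
By Fourier inversion,
$$
V(ny)=e^{-2\pi ny}\int_{\mathbb{R}}\Phi(\xi)e(-n\xi y)\,\dd\xi.
$$
We multiply by $r_3(n)e(-nx)$ and sum over $n\geq0$. By absolute convergence,
$$
\mathscr{F}(z,V)=\int_{\mathbb{R}}\Phi(\xi)\,\overline{\theta^3(z+\xi y)}\,\dd\xi.
$$
Lemma \ref{lem:theta} then yields
$$
\mathscr{F}(z,V)\ll_C B\,y^{-\frac34}H(z)^{\frac34}
\int_{\mathbb{R}}(1+|\xi|)^{-\frac32}\,\dd\xi
\ll_C B\,y^{-\frac34}H(z)^{\frac34},
$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{BH} V. Blomer and G. Harcos,
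\emph{The spectral decomposition of shifted convolution sums},
Duke Math. J. \textbf{144} (2008), 321--339.

\bibitem{BL} V. Blomer and J. Li,
\emph{A higher rank shifted convolution problem with applications to
$L$-functions}, arXiv:2511.03294.

\bibitem{BJ} A. Borel and H. Jacquet,
\emph{Automorphic forms and automorphic representations},
Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 189--207.

\bibitem{DS} F. Diamond and J. Shurman,
\emph{A First Course in Modular Forms},
Grad. Texts in Math. 228, Springer, 2005.

\bibitem{G} D. Goldfeld,
\emph{Automorphic Forms and $L$-Functions for the Group $GL(n,\mathbb{R})$},
Cambridge Univ. Press, 2006.

\bibitem{HaLi} G. H. Hardy and J. E. Littlewood,
\emph{Some problems of Diophantine approximation II},
Acta Math. \textbf{37} (1914), 193--239.

\bibitem{HL1} G. Hu and G. L\"u,
\emph{Shifted convolution sums of $GL(m)$ cusp forms with $\theta$-series},
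Ramanujan J. (2021).

\bibitem{HL2} G. Hu and G. L\"u,
\emph{New bounds for $GL(3)\times GL(2)$ shifted convolution sums},
arXiv:2610.20182.

\bibitem{Iw1} H. Iwaniec,
\emph{Topics in Classical Automorphic Forms},
Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{Iw2} H. Iwaniec,
\emph{Spectral Methods of Automorphic Forms}, 2nd ed.,
Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika,
\emph{Automorphic forms on $GL(3)$ I, II},
Ann. of Math. (2) \textbf{109} (1979), 169--258.

\bibitem{JL} Y. Jiang and G. L\"u,
\emph{Shifted convolution sums for higher rank groups},
Forum Math. \textbf{31} (2019), 361--383.

\bibitem{LWZ} G. L\"u, J. Wu and W. Zhai,
\emph{Shifted convolution of cusp-forms with $\theta$-series},
Ramanujan J. \textbf{40} (2016), 115--133.

\bibitem{Luo} W. Luo,
\emph{Shifted convolution of cusp-forms with $\theta$-series},
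Abh. Math. Semin. Univ. Hambg. \textbf{81} (2011), 45--53.

\bibitem{Miller} S. D. Miller,
\emph{Cancellation in additively twisted sums on $GL(n)$},
Amer. J. Math. \textbf{128} (2006), 699--729.

\bibitem{Munshi} R. Munshi,
\emph{Shifted convolution sums for $GL(3)\times GL(2)$},
Duke Math. J. \textbf{162} (2013), 2345--2362.

\bibitem{Pitt} N. J. E. Pitt,
\emph{On shifted convolutions of $\zeta^3(s)$ with automorphic $L$-functions},
Duke Math. J. \textbf{77} (1995), 383--406.

\bibitem{Sun} Q. Sun,
\emph{Shifted convolution sums of $GL_3$ cusp forms with $\theta$-series},
arXiv:1509.07644.

\bibitem{Xi} P. Xi,
\emph{A shifted convolution sum for $GL(3)\times GL(2)$},
Forum Math. \textbf{30} (2018), 1013--1027.

\end{thebibliography}

\end{document}
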